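# Optimal adaptive weight selection for time-to-event data under the strong null hypothesis

Claude

*Autonomous unpublished manuscript*

## Abstract

A confirmatory survival trial should not declare benefit for a treatment whose survival curve lies nowhere above that of the control. Adaptive designs that change the log-rank weight or the number of events at an interim analysis are not calibrated for this so-called strong null hypothesis. We determine which adaptations are valid under it and which of them is best. First, for conventional designs with a convex acceptance region, the asymptotic worst-case type I error rate is either $\alpha$ or $1$, according to an explicit monotonicity condition. It can be $1$ even if the ordinary or the modestly weighted log-rank test is used in both stages. Second, we give a procedure that asymptotically keeps the level, uniformly over the strong null hypothesis and over all rules for selecting weights, sample size and follow-up. Third, we prove a Neyman–Pearson theorem for the second stage. For every interim result and every local alternative, the largest conditional power among all tests compatible with the level is attained by a single weighted log-rank test. Its weight is found by isotonic regression.

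## 1 Introduction

Planning a survival trial under non-proportional hazards raises two questions. The first is how to weight early and late events when the shape of the effect is unknown. The second is what a significant result then establishes.

Adaptive designs address the first question. Schäfer and Müller [1] and Wassmer [2] combine stage-wise increments of the log-rank statistic, which permits a data-driven change of the number of events. Lawrence [3] considered changing the test statistic. Danzer and Dormuth [4] start with a combination of weighted log-rank tests and select the second-stage weight by conditional power. In these works, error control is derived for identical survival curves or within a proportional hazards model.

The second question has mainly been studied without adaptation. Freidlin and Korn [5] and Magirr and Burman [6] showed that weights emphasizing late events can declare benefit for a uniformly inferior treatment. Magirr and Burman therefore asked for error control under the strong null hypothesis. They proposed modest weights, supported by a coupling argument that they describe as heuristic. Error rates of group sequential tests at particular points of this hypothesis are computed in [7]. The recent test martingales of de Roos and Jacobs [8] allow data-driven weights but test equality of hazards. Danzer and Dormuth acknowledge the problem and suggest running their design with modest weights.

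To our knowledge, it was not known which adaptations are valid under the strong null hypothesis, or how to choose among them. We answer both questions for two-stage designs.

- Theorem 1 characterizes the valid conventional designs. Modest weights in both stages are not sufficient.
- Theorem 2 gives a procedure that is valid under every selection rule, including at null distributions far from equality.
- Theorem 3 characterizes all second-stage tests that are compatible with the level and identifies the most powerful one.

Several ingredients are borrowed. Applying the conditional error principle to each null distribution separately is due to Müller and Schäfer [9]; see also [10, 11]. The role of non-increasing integrands for ordered survival curves goes back to Gill [12]. For conic hypotheses without an interim analysis, Dümbgen [13] studied monotone acceptance regions. Romano, Shaikh and Wolf [14] obtained a Gaussian power envelope by projection, of which our Corollary 1 is the survival analogue.

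Section 2 introduces the statistics and designs, and Section 3 contains the results. Section 4 applies them to standard designs and delayed effects. Section 5 discusses their scope. Proofs are given in the Supplementary Material.

## 2 Methods

A first cohort of $n$ patients enters at dates $R\in[0,t_1]$, where $t_1$ is the date of the interim analysis. The second stage follows a *schedule*. This consists of a final analysis date $t_2>t_1$, a number $\lfloor \nu n\rfloor\ge 0$ of new patients, and the law of their entry dates $R'\in(t_1,t_2]$.

Each patient is allocated to arm $a\in\{0,1\}$ with probability $r_a\in(0,1)$, where $0$ is the control. The event time $T$ in arm $a$ has hazard rate $\lambda_a$, cumulative hazard $A_a$ and survival function $S_a$. Dropout occurs at time $C^\star$. Patients are independent. Within a patient, the entry date, the dropout time and the pair of arm and event time are independent. The laws of entry and dropout are fixed. Follow-up ends at study time $\tau$ at the latest, and integrals without limits are over $(0,\tau]$.

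We test the strong null hypothesis
$$H_\le:\quad S_1(s)\le S_0(s)\quad\text{for all } s\le\tau \tag{1}$$
at level $\alpha\in(0,1/2)$.

Follow-up belongs to stage 1 if it takes place up to the date $t_1$, and to stage 2 if it takes place in $(t_1,t_2]$. Let $N_{ja}$ and $Y_{ja}$ be the event counting process and the number at risk for stage $j$ and arm $a$, both indexed by study time. Then $\mathbb E Y_{ja}(s)\sim nr_aG_j(s)S_a(s)$ uniformly in $s$, where
$$G_1(s)=\mathbb P(C^\star\ge s)\,\mathbb P(R+s\le t_1),$$
$$G_2(s)=\mathbb P(C^\star\ge s)\,\{\mathbb P(t_1<R+s\le t_2)+\nu\,\mathbb P(R'+s\le t_2)\}.$$

Let $\mathcal F_0$ be trivial. Let $\mathcal F_1$ contain the entry, allocation, dropout and event data available at $t_1$, together with any external randomization. A *selection rule* is any $\mathcal F_1$-measurable choice. As in [4], surrogate information on patients still at risk is excluded [15].

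### 2.1 Weighted log-rank tests

A *profile* for stage $j$ is a function $k$ with $\int k^2/G_j\,ds<\infty$. In particular, it vanishes where $G_j$ does. With the Nelson–Aalen increments $d\hat A_{ja}=dN_{ja}/Y_{ja}$, put
$$U_j(k)=\sqrt{nr_0r_1}\int k\,d(\hat A_{j0}-\hat A_{j1}),\qquad \hat\sigma_j^2(k)=nr_0r_1\sum_a\int \frac{k^2}{Y_{ja}^2}\,dN_{ja}. \tag{2}$$
Large values of $U_j(k)$ indicate benefit. Its drift is $\Delta(k)=\sqrt{nr_0r_1}\int k\,d(A_0-A_1)$.

Let $\mathcal M$ be the convex cone of integrable functions that are, up to null sets, non-negative and non-increasing. For $m\in\mathcal M$, let $s_u$ be the length of $\{m>u\}$. Fubini's theorem gives
$$\Delta(m)=\sqrt{nr_0r_1}\int_0^\infty\log\frac{S_1(s_u)}{S_0(s_u)}\,du. \tag{3}$$
Hence $\Delta(m)\le0$ under $H_\le$.

### 2.2 Local alternatives

Fix a baseline hazard $\lambda$ that is bounded and bounded away from zero, with cumulative hazard $A$ and survival function $S$. For bounded measurable $h$, let $\mathbb P_h$ correspond to
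$$\lambda_0=\lambda\Big(1+\frac{r_1h}{\sqrt{nr_0r_1}}\Big),\qquad \lambda_1=\lambda\Big(1-\frac{r_0h}{\sqrt{nr_0r_1}}\Big). \tag{4}$$
Write
$$y_j=G_jS,\qquad \langle k,h\rangle=\int kh\,dA,\qquad \sigma_j^2(k)=\int \frac{k^2}{y_j}\,dA .$$
Under $\mathbb P_h$ we have $\Delta(k)=\langle k,h\rangle$, and $U_j(k)$ has asymptotic variance $\sigma_j^2(k)$. The hypothesis $H_\le$ holds exactly when $h$ lies in the cone
$$\mathcal C=\Big\{h \text{ bounded}: \int_0^s h\,dA\le0\ \text{ for all } s\le\tau\Big\}.$$

The usual stage-$j$ log-rank increment with bounded limiting weight $Q$ corresponds to the profile $Qy_j$. Indeed, up to a constant factor, both statistics have the expansion
$$n^{-1/2}\sum_a(-1)^ar_{1-a}\int Q\,(dN_{ja}-Y_{ja}\,dA)+o_P(1)$$
under $\mathbb P_0$ [16]. By contiguity, they are also equivalent under every $\mathbb P_h$.

### 2.3 Adaptive designs

At the interim analysis we compute $\mathbf X=(X_1,\dots,X_p)$, where $X_i=U_1(k_i)/\hat\sigma_1(k_i)$ for prespecified non-zero profiles $\mathbf k=(k_1,\dots,k_p)$. Polarizing $\hat\sigma_1^2$ gives an estimated correlation matrix $\hat\Gamma$. If some $\hat\sigma_1(k_i)$ is zero, which has vanishing probability, we do not reject.

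We write the conditional error function of the design as $\Phi(g(\mathbf X))$. The value $g=\infty$ stands for rejection at the interim analysis, so $\mathcal R=\{g<\infty\}$ is the continuation region. Let $N_\Gamma\sim\mathcal N(0,\Gamma)$. Throughout, we assume:

**(G)** The function $g:\mathbb R^p\to(-\infty,\infty]$ is convex, lower semicontinuous and non-decreasing in each argument. The origin is interior to $\mathcal R$, and $\mathbb P(N_\Gamma\notin\mathcal R)<\alpha$ for every correlation matrix $\Gamma$.

Non-binding futility stops may be added. The design is calibrated by $\hat c=c(\hat\Gamma)$, where $c(\Gamma)$ solves $\mathbb E\,\Phi(g(N_\Gamma)-c(\Gamma))=\alpha$.

Let $g^*(\ell)=\sup_x\{\ell^\top x-g(x)\}$ be the convex conjugate and let $\mathcal L=\{g^*<\infty\}$. Monotonicity gives $\mathcal L\subset[0,\infty)^p$, and the Fenchel–Moreau theorem gives
$$g(x)=\sup_{\ell\in\mathcal L}\{\ell^\top x-g^*(\ell)\}. \tag{5}$$

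The inverse normal design [17] has $p=1$, weights $w_1,w_2$, an interim bound $b$ and a final bound $c_2$. Here $g(x)=(w_1x-c_2)/w_2$ for $x\le b$, so
$$\mathcal L=[w_1/w_2,\infty),\qquad g^*(\ell)=c_2/w_2+(\ell-w_1/w_2)\,b .$$

More generally, suppose a planned test accepts on a convex set $K$ of first-stage and second-stage statistics. Its conditional error is $1-\gamma(K_x)$, where $K_x$ is the section at $\mathbf X=x$ and $\gamma$ is a Gaussian measure. Ehrhard's inequality [18] states that $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets. Therefore $g(x)=-\Phi^{-1}(\gamma(K_x))$ is convex. This includes group sequential MaxCombo and one-sided *mdir* tests made adaptive by the principle of [9].

In statements about the local model, we scale the profiles so that $\sigma_1(k_i)=1$ and absorb the limit of $\hat c$ into $g$. We write $\Gamma$ for the limit of $\hat\Gamma$ and put $\mu(h)=(\langle k_i,h\rangle)_{i\le p}$. Then $\hat c\to0$ in probability, and $\mathbf X-\mu(h)$ converges in law to $N_\Gamma$ under $\mathbb P_h$.

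## 3 Adaptive testing procedure

### 3.1 Type I error rates of conventional designs

A *conventional design* has a finite list of candidates. Each consists of a schedule and a second-stage profile $v$, scaled to $\sigma_2(v)=1$. The design selects a candidate at the interim analysis and rejects if
$$g(\mathbf X)+U_2(v)/\hat\sigma_2(v)>\hat c. \tag{6}$$
Let $\alpha^*$ be the supremum of $\limsup_n\mathbb P_h(\text{reject})$ over all $h\in\mathcal C$ and all sequences of selection rules.

**Theorem 1.** *If $\ell^\top\mathbf k+v\in\mathcal M$ for every candidate $v$ and every $\ell\in\mathcal L$, then $\alpha^*=\alpha$. Otherwise $\alpha^*=1$, even for a rule that always selects the same candidate.*

For the inverse normal design with $b<\infty$, the condition says that $k_1\in\mathcal M$ and $w_1k_1+w_2v\in\mathcal M$. Thus validity depends on the accumulated profile. The second-stage profile need not be monotone itself.

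### 3.2 A procedure that keeps the level

The protocol fixes $g$, first-stage profiles $k_1,\dots,k_p\in\mathcal M$ and a finite set of schedules. For each schedule it also fixes a second-stage profile $\kappa\ge0$, which serves only as an envelope.

1. If $\mathbf X\notin\mathcal R$, stop and reject.
2. Otherwise, select a schedule, a vector $\ell\in\mathcal L$ and a function $v$ with $|v|\le\kappa$ such that
$$m=\sum_i \frac{\ell_i\,k_i}{\hat\sigma_1(k_i)}+v\ \in\ \mathcal M. \tag{7}$$
3. At the final analysis, reject if
$$\ell^\top\mathbf X+\frac{U_2(v)}{\max\{1,\hat\sigma_2(v)\}}+\sqrt{(1-\hat\sigma_2^2(v))_+}\;\xi\ >\ g^*(\ell)+\hat c, \tag{8}$$
where $\xi$ is an independent standard normal variable.

Condition (7) is needed for only one $\ell$, and that $\ell$ may depend on the interim data. The first stage can therefore be reweighted, at the price $g^*(\ell)$, to make room for late weights in the second stage.

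**Theorem 2.** *For every $B>1$,*
$$\limsup_{n\to\infty}\ \sup\ \mathbb P(\text{reject})\le\alpha .$$
*The supremum is over all selection rules and all pairs of hazard rates with values in $[1/B,B]$ that satisfy $H_\le$. If $g\le c(\Gamma)$ on $\mathcal R$ for all $\Gamma$, this remains true when the term containing $\xi$ is omitted.*

The last condition says that the conditional error is at most one half unless the trial stops. It holds for the inverse normal design with Pocock or O'Brien–Fleming bounds. With the latter, one selects $\ell\ge w_1/w_2$ and $v$ satisfying (7), and rejects if
$$U_2(v)/\max\{1,\hat\sigma_2(v)\}>\ell\,(b-X_1).$$

### 3.3 Choice of the second stage test

We now compare this procedure with arbitrary competitors. A *continuation test* is a sequence of $[0,1]$-valued functions $\psi_n$ of all data collected under some schedule. Its conditional power is $\pi_n(h)=\mathbb E_h[\psi_n\mid\mathcal F_1]$.

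We call the test *compatible with the level* if it can be offered as an alternative to Steps 2 and 3 without inflating the error. Precisely, the enlarged procedure must satisfy $\limsup_n\mathbb P_h(\text{reject})\le\alpha$ for all $h\in\mathcal C$, all finite sets of schedules and envelopes, and all selection rules.

Fix a schedule and a bounded $h^*$, and write $\|f\|^2=\int f^2y_2\,dA$. A pair $(\ell,v)$ is *feasible* if
$$\ell\in\mathcal L,\qquad \sigma_2(v)\le1,\qquad \ell^\top\mathbf k+v\in\mathcal M.$$
Define
$$V(x)=\sup_{(\ell,v)\text{ feasible}}\ \{\ell^\top x-g^*(\ell)+\langle v,h^*\rangle\}. \tag{9}$$

**Theorem 3.** *Let $k_1,\dots,k_p\in\mathcal M$.*

*(a) A continuation test is compatible with the level if and only if*
$$\pi_n(h)\le\Phi\big(g(\mathbf X-\mu(h))\big)+o_P(1)\qquad\text{for every } h\in\mathcal C. \tag{10}$$

*(b) Every such test satisfies $\pi_n(h^*)\le\Phi(V(\mathbf X))+o_P(1)$ on $\{\mathbf X\in\mathcal R\}$.*

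*(c) For $x$ interior to $\mathcal R$, the supremum in (9) is attained, and*
$$V(x)=\inf_{h\in\mathcal C}\ \{g(x-\mu(h))+\|h^*-h\|\}. \tag{11}$$

*(d) The procedure of Section 3.2 attains the bound. For every $\varepsilon>0$, some rule based on finitely many feasible pairs has conditional power at least $\Phi(V(\mathbf X))-\varepsilon$, outside an event of limiting $\mathbb P_{h^*}$-probability at most $\varepsilon$.*

*(e) Fix $\ell\in\mathcal L$. For $t>0$, let $m_t$ minimize*
$$\int\big(m-\ell^\top\mathbf k-t\,h^*y_2\big)^2\,\frac{dA}{y_2} \tag{12}$$
*over all $m\in\mathcal M$ that equal $\ell^\top\mathbf k$ where $y_2=0$. If $v_t=m_t-\ell^\top\mathbf k$ satisfies $\sigma_2(v_t)=1$, then $v_t$ is optimal for this $\ell$.*

Problem (12) is a weighted isotonic regression [19], and the resulting log-rank weight is $v_t/y_2$. In practice, $A$ and $h^*$ can be taken from any interim projection, such as the spline extrapolation in [4]. Theorem 2 holds whether or not that projection is correct.

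If only equality of the curves were tested, the best conditional power would be $\Phi(g(x)+\|h^*\|)$. This is the term $h=0$ in (11), so (11) gives the exact price of the strong null hypothesis.

Part (b) also covers every test obtained by applying the usual conditional error principle, at each $h\in\mathcal C$, to a valid conventional design. Such tests satisfy (10) by inequality (13) below.

The term containing $\xi$ is usually negligible at the optimum. Suppose that $y_2$ is bounded away from zero on some $(0,s]$ with $\int_0^sh^*dA>0$. Then every optimal pair has $\sigma_2(v)=1$, because otherwise a small multiple of $\mathbf 1_{(0,s]}$ could be added to $v$.

Removing the first stage gives an overall power bound. Let $U$, $\hat\sigma$ and $\sigma$ refer to the unsplit follow-up, with $y=y_1+y_2$.

**Corollary 1.** *Fix a schedule, and let $m^*$ be the projection of $h^*y$ onto $\mathcal M$ in $L^2(dA/y)$. Any test with asymptotic level $\alpha$ at all $h\in\mathcal C$ has asymptotic power at most $\Phi(\sigma(m^*)-z_{1-\alpha})$ at $h^*$. If $m^*\ne0$, the test based on $U(m^*)/\hat\sigma(m^*)$ attains this bound.*

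## 4 Examples

### 4.1 Type I error rates

The *reference setting* is that of the simulations in [4]. It has uniform recruitment over six years, analyses after five and eight years, $S(s)=0.7^s$ and no dropout.

**The same weight in both stages.** Consider the inverse normal design with weight $Q$ throughout, and put $\sigma_j=\sigma_j(Qy_j)$. The accumulated profile is proportional to
$$Q\,(y_1+\beta y_2),\qquad \beta=\frac{w_2\,\sigma_1}{w_1\,\sigma_2}.$$
The case $\beta>1$ occurs when the second stage contains less information than $w_1$ and $w_2$ presume.

If $QS$ is non-increasing and $\beta\le1$, the design is valid. Its profile is then a convex combination of $Qy_1$ and $Q(y_1+y_2)$, which both lie in $\mathcal M$. For $\beta>1$, validity can fail.

*Ordinary log-rank test.* Assume a constant hazard $\lambda$, no dropout, and uniform recruitment that ends at $t_R<t_1$. Just after $s_0=t_1-t_R$, the profile equals
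$$e^{-\lambda s}\{1+(\beta-1)(s-s_0)/t_R\}.$$
It increases there if $\beta>1+\lambda t_R$, and then $\alpha^*=1$.

*Modest weights.* Let $Q=1/\max\{S,S(s^\star)\}$. On $(0,s^\star)$ the profile equals $\beta(G_1+G_2)-(\beta-1)G_1$. Take the reference setting with $s^\star=1$ and $w_1=w_2$. Direct integration gives $\sigma_1^2:\sigma_2^2\approx0.764:0.680$, so $\beta\approx1.06$. On $(0,1)$, the sum $G_1+G_2$ is constant and $G_1$ is strictly decreasing. The profile therefore increases, and $\alpha^*=1$ without any selection of weights.

The value $1$ is a worst-case limit. A slight rise such as this one matters only in very large trials.

**Other designs.** Fisher's product rule without a binding futility bound rejects whenever the second-stage $p$-value is small enough. If $v\notin\mathcal M$, Lemma 1 below gives $h\in\mathcal C$ with $\langle v,h\rangle>0$. Multiples of $h$ then drive the error rate to $1$. This applies to the ordinary log-rank test in the reference setting, where $y_2\propto0.7^s(1+s)$ near zero.

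The same argument applies to any design that rejects at the interim analysis when $X_i$ is large for some $k_i\notin\mathcal M$. This is the phenomenon of [5, 6]. It affects a first-stage *mdir* test containing a Fleming–Harrington weight that vanishes at time zero.

### 4.2 Power under a delayed effect

Let $h^*=\mathbf 1_{(s_0,\tau]}$. Suppose that $s^\star\in(s_0,\tau)$ satisfies $y(s^\star)>0$ and
$$A(s^\star)-A(s_0)=y(s^\star)\int_0^{s^\star}\frac{dA}{y}.$$
Then the projection in Corollary 1 is $m^*=\min\{y,y(s^\star)\}$.

To verify this, put $h_0=h^*-m^*/y$ where $y>0$, and $h_0=0$ elsewhere. This function is negative on $(0,s_0]$, non-negative on $(s_0,s^\star]$ and zero afterwards. Its $dA$-integral is zero. Thus $h_0\in\mathcal C$ and $\langle m^*,h_0\rangle=0$, which by Lemma 1 are the conditions characterizing the projection.

The optimal weight is therefore proportional to $1/\max\{y,y(s^\star)\}$. If there is no censoring before $s^\star$, this is exactly the modest weight of [6]. The threshold is then determined by
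$$S(s_0)=S(s^\star)\,e^{1-S(s^\star)}.$$
In this case the modestly weighted log-rank test is asymptotically most powerful among all tests of $H_\le$. For example, a threshold at the median is optimal when the effect begins after $17.6\%$ of patients have had an event.

The second stage of an adaptive design behaves differently. Suppose that $y_2>0$ and that $\ell^\top\mathbf k+ty_2$ is non-increasing beyond $s_0$. The function regressed in (12) then has a single upward jump. The regression replaces it by a constant on one interval around $s_0$. The optimal second-stage weight is zero before this interval and constant after it. Ignoring early events is never valid in a single-stage weighted log-rank test, but it can be optimal here because the first stage has already counted them.

## 5 Discussion

Under the strong null hypothesis, the stages of an adaptive survival trial cannot be assessed separately. Their profiles must add up to a non-negative, non-increasing function. Once this constraint is imposed, the architecture proposed in [4] has a precise justification. After a first stage that may combine several tests, no continuation compatible with the level has higher conditional power than a suitable single weighted log-rank test.

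The results have limits. They are asymptotic, they concern two stages, and they exclude surrogate information. They assume a convex $g$, which excludes binding futility bounds and some $p$-value combinations. Optimality is in the Neyman–Pearson sense, for a given $g$ and a given local alternative. It does not say how well that alternative can be predicted at the interim analysis. Finally, the necessity of (10) uses schedules with arbitrarily many new patients. Under a fixed cap on the sample size, the bound in Theorem 3(b) is established for the tests that satisfy (10).

## References

1. Schäfer H, Müller HH. Modification of the sample size and the schedule of interim analyses in survival trials based on data inspections. *Stat Med* 2001;20:3741–3751.
2. Wassmer G. Planning and analyzing adaptive group sequential survival trials. *Biom J* 2006;48:714–729.
3. Lawrence J. Strategies for changing the test statistic during a clinical trial. *J Biopharm Stat* 2002;12:193–205.
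4. Danzer MF, Dormuth I. Adaptive weight selection for time-to-event data under non-proportional hazards. arXiv:2409.15145, 2024.
5. Freidlin B, Korn EL. Methods for accommodating nonproportional hazards in clinical trials: ready for the primary analysis? *J Clin Oncol* 2019;37:3455–3459.
6. Magirr D, Burman CF. Modestly weighted logrank tests. *Stat Med* 2019;38:3782–3790.
7. Zhao Y, et al. Group sequential design for non-proportional hazards: logrank, weighted logrank, and MaxCombo methods. arXiv:2312.01723, 2023.
8. de Roos D, Jacobs T. Test martingales for right-censored data. arXiv:2612.12826, 2026.
9. Müller HH, Schäfer H. A general statistical principle for changing a design any time during the course of a trial. *Stat Med* 2004;23:2497–2508.
10. Gutjahr G, Brannath W, Bauer P. An approach to the conditional error rate principle with nuisance parameters. *Biometrics* 2011;67:1039–1046.
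11. Brannath W, Fischer L. Anytime-valid testing with e-values and confirmatory adaptive designs. arXiv:2606.00878, 2026.
12. Gill RD. *Censoring and Stochastic Integrals.* Mathematisch Centrum, 1980.
13. Dümbgen L. Minimax tests for convex cones. *Ann Inst Statist Math* 1995;47:155–165.
14. Romano JP, Shaikh AM, Wolf M. A practical two-step method for testing moment inequalities. *Econometrica* 2014;82:1979–2002, Supplement S.1.
15. Bauer P, Posch M. Letter to the editor on [1]. *Stat Med* 2004;23:1333–1334.
16. Tsiatis AA. Repeated significance testing for a general class of statistics used in censored survival analysis. *J Am Stat Assoc* 1982;77:855–861.
17. Lehmacher W, Wassmer G. Adaptive sample size calculations in group sequential trials. *Biometrics* 1999;55:1286–1290.
18. Ehrhard A. Symétrisation dans l'espace de Gauss. *Math Scand* 1983;53:281–301.
19. Robertson T, Wright FT, Dykstra RL. *Order Restricted Statistical Inference.* Wiley, 1988.
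20. Andersen PK, Borgan Ø, Gill RD, Keiding N. *Statistical Models Based on Counting Processes.* Springer, 1993.
21. Brezis H. *Functional Analysis, Sobolev Spaces and Partial Differential Equations.* Springer, 2011.

# Supplementary Material

## A Technical appendix

We use two published results.

- **Rebolledo's theorem** [20, Theorem II.5.1]. Let $M^{(n)}$ be locally square integrable martingales with $\langle M^{(n)}\rangle_\tau\to\omega^2$ in probability. Suppose that, for every $\delta>0$, the predictable variation of their jumps larger than $\delta$ tends to zero in probability. Then $M^{(n)}_\tau\to\mathcal N(0,\omega^2)$ in law and $[M^{(n)}]_\tau\to\omega^2$ in probability.
- **Fenchel–Rockafellar duality** [21, Theorem 1.12]. Let $F$ and $I$ be convex functions from a normed space to $(-\infty,\infty]$. Suppose that both are finite at some point where $F$ is continuous. Then $\inf(F+I)=\max_\zeta\{-F^*(-\zeta)-I^*(\zeta)\}$.

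**Lemma 1.** *An integrable $f$ satisfies $\langle f,h\rangle\le0$ for all $h\in\mathcal C$ if and only if $f\in\mathcal M$.*

*Proof.* Sufficiency follows from (3). For necessity, let $I$ and $J$ be intervals with $I$ to the left of $J$. Both $-\mathbf 1_I$ and $\mathbf 1_J/A(J)-\mathbf 1_I/A(I)$ belong to $\mathcal C$. Hence the $dA$-averages of $f$ over intervals are non-negative and non-increasing from left to right. Shrinking the intervals to Lebesgue points proves the claim. ∎

**Lemma 2.** *Fix a stage $j$, a schedule, $B>1$ and a profile $\kappa$ for that stage. Let the hazards take values in $[1/B,B]$ and depend arbitrarily on $n$. Let $k$, which may also depend on $n$, be $\mathcal F_{j-1}$-measurable with $|k|\le\kappa$. Put*
$$\omega_n^2=\sum_a r_{1-a}\int\frac{k^2}{G_jS_a}\,dA_a .$$
*Then $\hat\sigma_j^2(k)-\omega_n^2\to0$ in probability. Moreover, the Lévy distance between $\mathcal N(0,\omega_n^2)$ and the conditional law of $U_j(k)-\Delta(k)$ given $\mathcal F_{j-1}$ tends to zero in probability.*

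*Proof.* We suppress the index $j$. Consider the filtration in study time $s$ generated by $\mathcal F_{j-1}$, all entry dates, allocations and dropout times, and the stage-$j$ events up to $s$. Patients are independent, and the second-stage follow-up of each patient begins after the first-stage follow-up. Hence the processes $M_a=N_a-\int Y_a\,dA_a$ are orthogonal martingales in this filtration.

With $J_a=\mathbf 1\{Y_a>0\}$ and $0/0=0$, we have $U(k)-\Delta(k)=M_\tau-\rho$, where
$$M_s=\sqrt{nr_0r_1}\sum_a(-1)^a\int_0^s\frac{kJ_a}{Y_a}\,dM_a,\qquad \rho=\sqrt{nr_0r_1}\sum_a(-1)^a\int k(1-J_a)\,dA_a .$$
Also $[M]_\tau=\hat\sigma^2(k)$. Below, $C$ denotes constants that do not depend on $n$, the hazards or $k$.

For fixed $s$, the variable $Y=Y_a(s)$ is a sum of independent indicators. Its mean satisfies $\eta\sim nr_aG(s)S_a(s)\ge nG(s)/C$. Thus $\mathbb E\,t^Y\le e^{-\eta(1-t)}$ for $t\in[0,1]$. This gives $\mathbb P(Y=0)\le e^{-\eta}$ and
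$$\mathbb E\frac{J}{Y^2}\le\mathbb E\frac{6}{(Y+1)(Y+2)}=6\int_0^1(1-t)\,\mathbb E\,t^Y\,dt\le\frac6{\eta^2}.$$
If $G(s)>0$, Chebyshev's inequality gives $Y/\eta\to1$ in probability. Therefore $\eta J/Y$ is bounded in $L^2$ and converges to $1$ in $L^1$.

Let $L_\delta$ be the predictable variation of the jumps of $M$ that exceed $\delta$ in absolute value. Then
$$\mathbb E|\rho|\le C\int\kappa\sqrt n\,e^{-nG/C}\,ds,$$
$$\mathbb E\big|\langle M\rangle_\tau-\omega_n^2\big|\le C\sum_a\int\frac{\kappa^2}{G}\;\mathbb E\Big|\frac{nr_aGS_aJ_a}{Y_a}-1\Big|\,ds,$$
$$\mathbb E L_\delta\le C\sum_a\int\frac{\kappa^2}{G}\;\mathbb E\Big[\frac{\eta_aJ_a}{Y_a}\,\mathbf 1\Big\{\frac{\sqrt n\,\kappa J_a}{Y_a}>\delta\Big\}\Big]ds .$$
All integrands tend to zero almost everywhere. The first is dominated by $C\kappa/\sqrt G$ and the others by $C\kappa^2/G$. Hence all three expectations tend to zero.

The corresponding conditional expectations given $\mathcal F_{j-1}$ therefore tend to zero in probability, and $\omega_n$ is bounded. Pass to a subsequence along which these conditional expectations vanish almost surely, for all rational $\delta$. For almost every realization, Rebolledo's theorem applies to the conditional laws along each further subsequence on which $\omega_n$ converges. This proves both assertions. ∎

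Applying Lemma 2 to linear combinations gives joint normality of the first-stage statistics and consistency of $\hat\Gamma$. A selection among finitely many schedules is covered by applying it to each schedule, with $k=0$ when that schedule is not selected.

**Lemma 3.** *The boundary of $\mathcal R$ is a null set for every $N_\Gamma$, and $c(\Gamma)$ is well defined and continuous. If $\mathbf X_n\to N_\Gamma$ in law and $\hat\Gamma\to\Gamma$ in probability, then $\mathbb E\,\Phi(g(\mathbf X_n)-c(\hat\Gamma))\to\alpha$.*

*Proof.* The set $\mathcal R$ is convex and has the origin in its interior. Each ray from the origin therefore meets its boundary at most once. Polar coordinates for a standard Gaussian vector give the first claim.

The map $(x,c)\mapsto\Phi(g(x)-c)$ is continuous for $x$ off this boundary. Hence $\mathbb E\,\Phi(g(N_\Gamma)-c)$ is jointly continuous in $(\Gamma,c)$. As a function of $c$, it decreases strictly from $1$ to $\mathbb P(N_\Gamma\notin\mathcal R)<\alpha$. This gives existence, uniqueness and continuity of the root. The last claim follows from the continuous mapping theorem. ∎

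**Lemma 4.** *For each schedule, the sequences $\mathbb P_h$ are mutually contiguous. For every continuation test and all bounded $h,h^*$,*
$$\pi_n(h^*)\le\Phi\big(\Phi^{-1}(\pi_n(h))+\|h^*-h\|\big)+o_P(1).$$

*Proof.* Work under $\mathbb P_h$. Let $1+b_a$ be the ratio of the arm-$a$ hazards under $h^*$ and $h$. Uniformly in $s$,
$$b_a=(-1)^ar_{1-a}\frac{h^*-h}{\sqrt{nr_0r_1}}+O(n^{-1}).$$
The likelihood ratio factorizes over the two stages. The factor $L_j$ for stage $j$ satisfies
$$\log L_j=\sum_a\int\log(1+b_a)\,dM_{ja}-\sum_a\int\{b_a-\log(1+b_a)\}\,Y_{ja}\,dA_a .$$
Put $\delta_j^2=\int(h^*-h)^2y_j\,dA$. The martingale term has jumps of order $n^{-1/2}$, and its predictable variation tends to $\delta_j^2$. The second term tends to $\delta_j^2/2$. Both limits hold in $L^1$.

As in Lemma 2, the conditional law of $\log L_j$ given $\mathcal F_{j-1}$ converges in probability to $\mathcal N(-\delta_j^2/2,\delta_j^2)$. Le Cam's first lemma gives contiguity.

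For $t\ge0$, we have $\psi_nL_2\le t\psi_n+(L_2-t)_+$ and $\mathbb E_h[L_2\mid\mathcal F_1]=1$. Consequently,
$$\pi_n(h^*)\le t\,\pi_n(h)+1-\mathbb E_h[\min(L_2,t)\mid\mathcal F_1]=t\,\pi_n(h)+\mathbb E(L-t)_++o_P(1),$$
where $\log L\sim\mathcal N(-\delta_2^2/2,\delta_2^2)$. By the Neyman–Pearson lemma,
$$\inf_{t\ge0}\{tu+\mathbb E(L-t)_+\}=\Phi(\Phi^{-1}(u)+\delta_2).$$
The right side is continuous in $u\in[0,1]$. By compactness, finitely many values of $t$ approximate the infimum uniformly in $u$. Since $\delta_2=\|h^*-h\|$, the claim follows. ∎

By contiguity, the symbol $o_P(1)$ has the same meaning under all $\mathbb P_h$.

*Proof of Theorem 1.* By Lemma 2, the conditional rejection probability for the candidate $v$ under $\mathbb P_h$ is $\Phi(g(\mathbf X)+\langle v,h\rangle)+o_P(1)$. If the stated condition holds and $h\in\mathcal C$, then (5) and Lemma 1 give
$$g(x)+\langle v,h\rangle=\sup_{\ell\in\mathcal L}\big\{\ell^\top(x-\mu(h))-g^*(\ell)+\langle\ell^\top\mathbf k+v,h\rangle\big\}\le g(x-\mu(h)). \tag{13}$$
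There are finitely many candidates. Under any rule, the rejection probability is therefore at most $\mathbb E_h\Phi(g(\mathbf X-\mu(h)))+o(1)$. This tends to $\alpha$ by Lemma 3, and equality holds at $h=0$.

Now suppose that the condition fails for $(\ell,v)$. Lemma 1 gives $h\in\mathcal C$ with $\delta=\langle\ell^\top\mathbf k+v,h\rangle>0$. Always select $v$. By (5), the left side of (6) is at least
$$\ell^\top\mathbf X+U_2(v)/\hat\sigma_2(v)-g^*(\ell).$$
Under $\mathbb P_{th}$, this converges in law to $\mathcal N(t\delta-g^*(\ell),\,\ell^\top\Gamma\ell+1)$. Letting $t\to\infty$ gives $\alpha^*=1$. ∎

*Proof of Theorem 2.* Take any sequence of null distributions and selection rules. The first-stage variances in Lemma 2 are bounded and bounded away from zero. After passing to a subsequence, the first-stage covariance matrices converge. Put
$$X_i^0=\frac{U_1(k_i)-\Delta(k_i)}{\hat\sigma_1(k_i)}.$$
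The vector $\mathbf X^0$ is $\mathcal F_1$-measurable. For some $\Gamma$, we have $\mathbf X^0\to N_\Gamma$ in law and $\hat\Gamma\to\Gamma$ in probability. By (3), $\mathbf X\le\mathbf X^0$. Thus rejection in Step 1 implies $g(\mathbf X^0)=\infty$.

For the second stage, put $\theta=1/\max\{1,\hat\sigma_2(v)\}$ and
$$W=\theta\{U_2(v)-\Delta(v)\}+\sqrt{(1-\hat\sigma_2^2(v))_+}\;\xi .$$
By Lemma 2, $W$ is conditionally asymptotically normal given $\mathcal F_1$, with variance $\min(\omega_n^2,1)+(1-\omega_n^2)_+=1$. Hence
$$\sup_u\big|\mathbb P(W>u\mid\mathcal F_1)-\Phi(-u)\big|\to0\quad\text{in probability}.$$

Since $\ell\ge0$, the function $f=\sum_i\ell_ik_i/\hat\sigma_1(k_i)$ lies in $\mathcal M$. By (7), so does $f+\theta v=(1-\theta)f+\theta m$. Using (3) and (5), the left side of (8) equals
$$\ell^\top\mathbf X^0+W+\Delta(f+\theta v)\ \le\ g(\mathbf X^0)+g^*(\ell)+W .$$
This inequality holds for every realization, however large the drifts are. Rejection at either stage therefore implies $g(\mathbf X^0)+W>\hat c$, and so
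$$\mathbb P(\text{reject}\mid\mathcal F_1)\le\Phi(g(\mathbf X^0)-\hat c)+o_P(1). \tag{14}$$
Lemma 3 proves the first assertion.

Now suppose that $g\le c(\Gamma)$ on $\mathcal R$, and omit $\xi$. Then $g<c(\Gamma)$ in the interior of $\mathcal R$. Otherwise, convexity would make $g$ equal to $c(\Gamma)$ on $\mathcal R$, and the calibration would give $\alpha\ge1/2$. Thus, outside an event of arbitrarily small limiting probability, the threshold $u=\hat c-g(\mathbf X^0)$ is either $-\infty$ or bounded below by a positive constant.

Without $\xi$, the conditional law of $W$ approaches a centered normal law with variance at most one. Its upper tail at such a positive threshold is at most $\Phi(-u)+o_P(1)$. Hence (14) still holds. ∎

**Lemma 5.** *Let $k_1,\dots,k_p\in\mathcal M$, let $(\ell,v)$ be feasible, and put*
$$\theta_n=\min\{1,\ \min_i1/\hat\sigma_1(k_i)\}.$$
*Then $(\ell,\theta_nv)$ is an allowed choice in Step 2, with envelope $|v|$. For every bounded $h$, the conditional probability of (8) under $\mathbb P_h$ is*
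$$\Phi\big(\ell^\top\mathbf X-g^*(\ell)+\langle v,h\rangle\big)+o_P(1).$$

*Proof.* The function in (7) equals
$$\sum_i\ell_i\Big(\frac1{\hat\sigma_1(k_i)}-\theta_n\Big)k_i+\theta_n(\ell^\top\mathbf k+v),$$
which lies in $\mathcal M$. Moreover, $\theta_n\to1$ and $\hat\sigma_2(\theta_nv)\to\sigma_2(v)\le1$ in probability. The left side of (8) is thus $\ell^\top\mathbf X+\langle v,h\rangle+W+o_P(1)$, with $W$ as in the preceding proof. ∎

*Proof of Theorem 3.*

**(a), sufficiency.** Under $\mathbb P_h$, we have $\mathbf X^0=\mathbf X-\mu(h)+o_P(1)$. By (14) and the continuity established in Lemma 3, the procedure itself obeys the bound (10) under every rule. If $\psi_n$ does too, the enlarged procedure rejects with probability at most $\mathbb E_h\Phi(g(\mathbf X-\mu(h)))+o(1)$. This tends to $\alpha$.

**(a), necessity.** Suppose that (10) fails at $h\in\mathcal C$. Then, for some $\varepsilon>0$ and along a subsequence, the event
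$$E_n=\{\pi_n(h)>\Phi(g(\mathbf X-\mu(h)))+\varepsilon\}$$
has $\mathbb P_h$-probability at least $\varepsilon$.

By Lindelöf's theorem, countably many $\ell$ suffice in (5). Monotone convergence gives finitely many of them such that the maximum $g_0$ of their affine functions satisfies
$$\mathbb E\{\Phi(g(N_\Gamma))-\Phi(g_0(N_\Gamma))\}<\varepsilon^2/2 .$$
Choose a schedule in which all new patients can be followed up to $\tau$. Then $G_2\ge\nu G_1$, so $\sigma_2^2(\ell^\top\mathbf k)\le\sigma_1^2(\ell^\top\mathbf k)/\nu$. For large $\nu$, each of the finitely many pairs $(\ell,-\ell^\top\mathbf k)$ is therefore feasible. By Lemma 5, selecting the best of them gives conditional rejection probability $\Phi(g_0(\mathbf X-\mu(h)))+o_P(1)$.

Use $\psi_n$ on $E_n$ and this selection elsewhere. Rejection in Step 1 can only increase the error rate. Along the subsequence, the error rate is at least $\alpha+\varepsilon^2-\varepsilon^2/2+o(1)$. Hence $\psi_n$ is not compatible with the level.

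**(c)** On $\mathbb R^p\times L^2(y_2\,dA)$, consider
$$F(u,f)=g(x-u)+\|h^*-f\|.$$
Let $I$ be zero on the convex cone $\{(\mu(h),h):h\in\mathcal C\}$ and infinite elsewhere. Both functions are finite at the origin, where $F$ is continuous. The infimum of $F+I$ is the right side of (11). It is at least $g(x)$, because $\mu(h)\le0$ on $\mathcal C$.

Write a dual variable as $\zeta=(\ell,q)$ and put $v=qy_2$, so that $\|q\|=\sigma_2(v)$. We have $I^*(\zeta)=0$ if $\langle\ell^\top\mathbf k+v,h\rangle\le0$ for all $h\in\mathcal C$, and $I^*(\zeta)=\infty$ otherwise. By Lemma 1, the first case means $\ell^\top\mathbf k+v\in\mathcal M$. Furthermore,
$$-F^*(-\zeta)=\inf_u\{g(x-u)+\ell^\top u\}+\inf_f\{\|h^*-f\|+\langle v,f\rangle\}.$$
The first infimum is $\ell^\top x-g^*(\ell)$. The second is $\langle v,h^*\rangle$ if $\sigma_2(v)\le1$, and $-\infty$ otherwise. Fenchel–Rockafellar duality gives (11) and attainment in (9).

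**(b)** Put $P_h(x)=g(x-\mu(h))+\|h^*-h\|$. Lemma 4 and (10) give, for each $h\in\mathcal C$,
$$\pi_n(h^*)\le\Phi(P_h(\mathbf X))+o_P(1). \tag{15}$$
Fix $\varepsilon>0$. By Lemma 3 and contiguity, there is a compact set $K$ in the interior of $\mathcal R$ with
$$\limsup_n\mathbb P_{h^*}(\mathbf X\in\mathcal R\setminus K)\le\varepsilon .$$
The function $V$ is convex and, by (c), finite on the interior of $\mathcal R$. It is therefore continuous there.

For $x\in K$, choose $h\in\mathcal C$ with $P_h(x)<V(x)+\varepsilon$. Replace $h$ by $(1-\eta)h$ for a small $\eta>0$. By convexity, this preserves the inequality and places $x-\mu(h)$ in the interior of $\mathcal R$. The inequality then persists in a neighborhood of $x$. Finitely many such neighborhoods cover $K$.

Applying (15) to the corresponding finitely many $h$ gives $\pi_n(h^*)\le\Phi(V(\mathbf X))+\varepsilon+o_P(1)$ on $\{\mathbf X\in K\}$. Since $\varepsilon$ was arbitrary, (b) follows.

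**(d)** Take $K$ as above. A pair that is optimal at $x\in K$ is within $\varepsilon/2$ of optimal in a neighborhood of $x$, by continuity of $V$. Choose a finite subcover and select the best of the corresponding pairs. Lemma 5 gives the claim on $\{\mathbf X\in K\}$. On $\{\mathbf X\notin\mathcal R\}$, the procedure rejects.

**(e)** By Lemma 1, the set $\{q:\ell^\top\mathbf k+qy_2\in\mathcal M\}$ is closed and convex in $L^2(y_2\,dA)$, and it contains zero. Hence the minimizer exists. With $v=m-\ell^\top\mathbf k$, the criterion (12) equals
$$\sigma_2^2(v)-2t\langle v,h^*\rangle+t^2\|h^*\|^2 .$$
If $\sigma_2(v_t)=1$, every feasible $(\ell,v)$ therefore satisfies
$$2t\,\langle v-v_t,h^*\rangle\le\sigma_2^2(v)-1\le0 .\qquad ∎$$

*Proof of Corollary 1.* The proofs of Theorem 3(b) and (c) apply without a first stage. Take $p=0$, a trivial $\mathcal F_1$ and $g\equiv-z_{1-\alpha}$, and replace $y_2$ by $y$. Condition (10) then says exactly that the asymptotic level is kept on $\mathcal C$.

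The characterization of a projection onto a convex cone gives
$$\max\{\langle m,h^*\rangle: m\in\mathcal M,\ \sigma(m)\le1\}=\sigma(m^*),\qquad \langle m^*,h^*\rangle=\sigma^2(m^*).$$
The first identity yields the bound. Lemma 2 and (3) show that the stated test keeps the level, and the second identity shows that it attains the bound. ∎
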